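\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tL}{\tilde{\Lambda}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Poisson statistics for random point interactions]{A one-site proof of Poisson eigenvalue statistics for random point interactions on $\R^d$, $d=1,2,3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Hislop, Kirsch, and Krishna: near an energy in the localization regime, the rescaled eigenvalues of a Schr\"odinger operator with random point interactions on $\R^d$, $d=1,2,3$, converge to a Poisson point process. The proof varies one coupling constant at a time. Tuning a coupling so as to create an eigenvalue at a prescribed energy adds one point to the local process and, with high probability, leaves the other counts unchanged. Spectral averaging turns this fact into a linear differential equation for the Laplace functional. Neither a Minami estimate nor a decomposition into independent subcubes is needed. The argument also shows that the density of states is continuous in the localization regime.
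\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: Poisson statistics for point interactions}\label{sec:intro}

Point interactions provide one of the few continuum models for which Poisson eigenvalue statistics is known in more than one dimension. The Hamiltonian is given formally by
\begin{equation}\label{eq:H}
H_\omega=-\Delta+\sum_{j\in\Z^d}\omega_j\,\delta(x-j)\qquad\text{on }L^2(\R^d),\quad d=1,2,3 .
\end{equation}
Its rigorous definition \cite{aghh} is recalled in section \ref{sec:local}. We make the same assumption on the disorder as in \cite{hkk2}.

\begin{description}
\item[{[H1]}] The $\omega_j$ are independent and identically distributed (iid), with a bounded density $h_0$ supported in $[-b,-a]$, where $0<a<b<\infty$.
\end{description}

A \emph{cube} will mean an open cube $\Lambda\subset\R^d$ of integer side length whose faces lie halfway between lattice planes. We put $\tL=\Lambda\cap\Z^d$, so that $|\Lambda|=\#\tL$. Let $H_\omega^\Lambda$ be the restriction of \eqref{eq:H} to $\Lambda$ with Dirichlet boundary conditions. For a cube $\Lambda_L$ of side $L$, let $E_i^L(\omega)$ be the eigenvalues of $H_\omega^{\Lambda_L}$, repeated according to multiplicity. The local eigenvalue statistics (LES) at $E_0<0$ is the point process
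\begin{equation}\label{eq:les}
\xi^L_\omega=\sum_i\delta_{|\Lambda_L|(E_i^L(\omega)-E_0)},
\end{equation}
and we write $\xi_\omega^L[f]=\int f\,d\xi_\omega^L$. The density of states (DOS) measure is
$\nu(B)=\E\{\Tr\chi_0\one_B(H_\omega)\chi_0\}$, where $\chi_m$ is the indicator function of the unit cube centered at $m\in\Z^d$.

At a negative energy $E$, the operators $H_\omega$ and $H_\omega^\Lambda$ are described by random matrices $K(E)$ on $\ell^2(\Z^d)$ and $K_\Lambda(E)$ on $\ell^2(\tL)$; see \eqref{eq:K}. There are two natural finite-volume matrices: the Dirichlet matrix $K_\Lambda(E)$, and the restriction of $K(E)$ to $\tL$. Let $M_\Lambda(E)$ stand for either one, the same choice being made for all cubes. The localization regime consists of the energies $E_0$ with the following property.

\begin{description}
\item[{[H2]}] There are an open interval $U\ni E_0$ with compact closure in $(-\infty,0)$, and constants $0<q<1$, $\gamma>0$, $C<\infty$, such that for all $E\in U$, all cubes $\Lambda$, and all $j,k\in\tL$,
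\begin{equation}\label{eq:fm}
\E\{|[M_\Lambda(E)^{-1}]_{jk}|^q\}\le Ce^{-\gamma|j-k|}.
\end{equation}
\end{description}

Hislop, Kirsch, and Krishna proved \eqref{eq:fm}, locally uniformly in $E$, on an open half-line of negative energies; see \cite[Proposition 4.7]{hkk1}, as quoted in \cite[Proposition 3.1]{hkk2}. The first paper works with the restricted matrices and the second with the Dirichlet matrices, which is why we allow both. This estimate is the origin of their threshold $\tilde E_0$, whose value is not otherwise specified. We take $\tilde E_0$ inside the half-line, as the proof in \cite{hkk2} also requires, since it uses the estimate on both sides of $E_0$. Thus [H2] holds at every $E_0\le\tilde E_0$.

\begin{theorem}\label{thm:main}
Let $d\in\{1,2,3\}$, assume {\rm[H1]}, and let $E_0$ satisfy {\rm[H2]}; in particular, $E_0$ may be any energy in $(-\infty,\tilde E_0]$. Then $\nu$ has a continuous density $n$ on $U$, and as $L\to\infty$ the process $\xi_\omega^L$ converges weakly to the Poisson point process with intensity measure $n(E_0)\,ds$.
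\end{theorem}

This contains \cite[Theorem 1.1]{hkk2}. The proof given there takes $E_0$ to be a Lebesgue point of $n$; by the continuity statement, every $E_0$ is one. If $n(E_0)=0$, the limit is the empty process.

The first Poisson limit for a random Schr\"odinger operator is due to Molchanov \cite{molchanov}. The usual method is that of Minami \cite{minami}; see also \cite{gk,de}. One cuts $\Lambda_L$ into independent subcubes, shows that the cutting is invisible on the scale $|\Lambda_L|^{-1}$, and excludes double points in a subcube by Minami's estimate. This is the route of \cite{hkk2}, where the cutting step and the computation of the intensity require long comparisons of resolvent traces.

We use none of these steps. Spectral averaging expresses a sum over eigenvalues in terms of configurations in which one coupling has been tuned to produce a given eigenvalue. We show that this tuning merely adds one point to $\xi_\omega^L$. The reason is that the self-energy of the site is, with high probability, increasing along any finite set of nearby energies. The process therefore satisfies, in the limit, Mecke's identity \cite{mecke}, which characterizes the Poisson process. Localization is used only to show that one column of $K_\Lambda(E)^{-1}$ converges in probability.

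Several ingredients are borrowed. Lemma \ref{lem:average} is a Kac--Rice form of the spectral averaging of Wegner \cite{wegner} and Simon and Wolff \cite{sw}; see also \cite{aw}. Kac--Rice conditioning on an eigenvalue is used for a different model in \cite{fss}. Proving a Poisson limit through the identity for adding one point is the idea of the Chen--Stein method \cite{chen}. Replacing a single coupling and using rank one interlacing is how Combes, Germinet, and Klein \cite{cgk} prove Minami's estimate. For one-dimensional lattice operators, Han \cite{han} has recently obtained Poisson statistics without a Minami estimate as input, by a different method based on transfer matrices. Regularity of the DOS in the localization regime is proved in \cite{dkm} for Anderson-type models with smooth single-site densities.

\subsection{Contents of the paper}
Section \ref{sec:local} reduces the counting of eigenvalues to a matrix problem. The finite-volume estimates are proved in section \ref{sec:finite}. In section \ref{sec:les} we identify the intensity and describe the effect of tuning one coupling. Theorem \ref{thm:main} follows in section \ref{sec:conclusion}. Section \ref{sec:dos} checks the routine fact that $\nu$ is the limit of the Dirichlet eigenvalue distributions. Section \ref{sec:am}, which the proof does not use, recalls an elementary criterion for [H2]. The three dimensions are treated together.

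\section{Local operators and their interaction matrices}\label{sec:local}

Distances in $\R^d$ are measured in the maximum norm. Vectors indexed by $\tL$ are extended by zero when convenient. The constants $C,c>0$ may depend on $d$, $h_0$, and the data in [H2], but never on $\Lambda$.

Let $p_t^\Lambda$ be the Dirichlet heat kernel of $\Lambda$. It increases with $\Lambda$ to the free heat kernel $p_t$. For $E<0$, the Green's function and its corrector are
\[
G_\Lambda(x,y;E)=\int_0^\infty e^{tE}p_t^\Lambda(x,y)\,dt,\qquad
c_\Lambda(x,y;E)=\int_0^\infty e^{tE}(p_t-p_t^\Lambda)(x,y)\,dt .
\]
We allow $\Lambda=\R^d$ in these definitions and in \eqref{eq:K}--\eqref{eq:decay}, and then drop the subscript. With $\kappa=\sqrt{-E}$, the finite part of $G$ on the diagonal is
\[
e_1(E)=\frac1{2\kappa},\qquad e_2(E)=-\frac{\log\kappa}{2\pi},\qquad e_3(E)=-\frac{\kappa}{4\pi}.
\]
The effective couplings are $v_j=-1/\omega_j$ for $d=1$ and $v_j=1/\omega_j$ for $d=2,3$. By [H1], they are iid with a bounded, compactly supported density $\rho$. (Adding a constant to $e_2$, as other conventions do, only translates $\rho$.) On $\ell^2(\tL)$, set
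\begin{equation}\label{eq:K}
K_\Lambda(E)=\operatorname{diag}(v_j)-T_\Lambda(E),\qquad
T_\Lambda(E)_{jk}=\begin{cases}G_\Lambda(j,k;E),&j\ne k,\\ e_d(E)-c_\Lambda(j,j;E),&j=k,\end{cases}
\end{equation}
and define $\Gamma_\Lambda(E):\ell^2(\tL)\to L^2(\Lambda)$ by $\Gamma_\Lambda(E)\delta_j=G_\Lambda(\cdot,j;E)$. These functions of $E$ continue analytically to $\C\setminus[0,\infty)$. The operator $H_\omega^\Lambda$ is defined \cite{aghh,bfm} by Krein's formula
\begin{equation}\label{eq:krein}
(H_\omega^\Lambda-z)^{-1}=(-\Delta_\Lambda-z)^{-1}+\Gamma_\Lambda(z)K_\Lambda(z)^{-1}\Gamma_\Lambda(\bar z)^*,
\end{equation}
valid where $K_\Lambda(z)$ is boundedly invertible. Here $\Delta_\Lambda$ is the Dirichlet Laplacian.

Since $e_d'(E)=\int_0^\infty te^{tE}p_t(0,0)\,dt$, we have
\begin{equation}\label{eq:Tprime}
T_\Lambda'(E)_{jk}=\int_0^\infty te^{tE}p_t^\Lambda(j,k)\,dt=[\Gamma_\Lambda(E)^*\Gamma_\Lambda(E)]_{jk}.
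\end{equation}
The map $\Gamma_\Lambda(E)$ is injective, because $(-\Delta-E)\Gamma_\Lambda(E)\phi=\sum_j\phi(j)\delta(\cdot-j)$. Hence $\langle\phi,T_\Lambda'(E)\phi\rangle>0$ for every $\phi\neq0$.

For $E$ in a compact subset of $(-\infty,0)$ and $|x-y|\ge\frac12$, both $G(x,y;E)$ and $\partial_EG(x,y;E)$ are at most $Ce^{-2\mu|x-y|}$, for some $\mu>0$. We have $0\le c_\Lambda\le G$, and the maximum principle gives $c_\Lambda(j,k;E)\le\max_{x\in\partial\Lambda}G(x,k;E)$. Taking the geometric mean of the last two bounds when $j\ne k$, we obtain
\begin{equation}\label{eq:decay}
|T_\Lambda(E)_{jk}|+|T_\Lambda'(E)_{jk}|\le Ce^{-2\mu|j-k|},\qquad
c_\Lambda(j,k;E)\le Ce^{-\mu|j-k|-\mu\dist(k,\partial\Lambda)}.
\end{equation}
In particular, $\|T_\Lambda'(E)\|\le C$. As $\dist(0,\partial\Lambda)\to\infty$ and $E\to E_0$, the entries \eqref{eq:Tprime} converge by dominated convergence, so \eqref{eq:decay} gives
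\begin{equation}\label{eq:strong}
T_\Lambda'(E)\to T'(E_0)\quad\text{strongly on }\ell^2(\Z^d).
\end{equation}

For a real symmetric matrix $A$, let $N(A)$ be the number of its nonpositive eigenvalues.

\begin{lemma}\label{lem:count}
Let $\Lambda$ be a cube. The multiplicity of $E<0$ as an eigenvalue of $H_\omega^\Lambda$ is $\dim\ker K_\Lambda(E)$. For $E<E'<0$, the number of eigenvalues in $(E,E']$ is $N(K_\Lambda(E'))-N(K_\Lambda(E))$.
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto $\ker K_\Lambda(E)$. Since $T_\Lambda'(E)>0$, block inversion gives
\[
K_\Lambda(z)^{-1}=(E-z)^{-1}P\,(PT_\Lambda'(E)P)^{-1}P+O(1)\qquad\text{as }z\to E.
\]
As $\Gamma_\Lambda(E)$ is injective, the residue of \eqref{eq:krein} at $E$ has the same rank as $P$. The second claim follows because the ordered eigenvalues of $K_\Lambda(E)$ are continuous and strictly decreasing in $E$.
\end{proof}

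\section{Finite-volume estimates: Self-energy, averaging, and localization}\label{sec:finite}

\subsection{The self-energy of a site}

Fix a cube $\Lambda$ and $j\in\tL$. Let $K_\Lambda^j(E)$ be $K_\Lambda(E)$ with row and column $j$ removed. For fixed $E$, both matrices are almost surely invertible, since their determinants are nonzero polynomials in $v=(v_k)$. When $K_\Lambda^j(E)$ is invertible, the conditions
\begin{equation}\label{eq:psi}
\psi_j(j)=1,\qquad K_\Lambda(E)\psi_j=(v_j-S_j)\,\delta_j
\end{equation}
determine a real vector $\psi_j=\psi_j(E)$ and a real number $S_j=S_j(E)$, the \emph{self-energy}. Away from $j$, the vector $\psi_j$ equals $K_\Lambda^j(E)^{-1}(T_\Lambda(E)_{kj})_{k\ne j}$, and $S_j=\sum_kT_\Lambda(E)_{jk}\psi_j(k)$. Neither depends on $v_j$.

In the basis formed by $\psi_j$ and the $\delta_k$ with $k\ne j$, the quadratic form of $K_\Lambda(E)$ is $(v_j-S_j)\oplus K_\Lambda^j(E)$. By Sylvester's law of inertia,
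\begin{equation}\label{eq:inertia}
N(K_\Lambda(E))=N(K_\Lambda^j(E))+\one\{v_j\le S_j(E)\}.
\end{equation}
We can compare two instances of \eqref{eq:psi} by pairing each equation with the solution of the other and subtracting. For two energies, this gives
\begin{equation}\label{eq:dE}
S_j(E')-S_j(E)=\langle\psi_j(E),(T_\Lambda(E')-T_\Lambda(E))\psi_j(E')\rangle,
\end{equation}
so that $S_j'(E)=\langle\psi_j,T_\Lambda'(E)\psi_j\rangle>0$. For two values $v_k,\hat v_k$ of one coupling with $k\ne j$, it gives
\begin{equation}\label{eq:dv}
\hat S_j-S_j=-(\hat v_k-v_k)\,\psi_j(k)\hat\psi_j(k).
\end{equation}

\subsection{Spectral averaging}

Let $v^{j,E}$ be the configuration $v$ with $v_j$ replaced by $S_j(E)$. By \eqref{eq:psi}, this replacement makes $E$ an eigenvalue. Define the weight
\begin{equation}\label{eq:w}
w_j(E)=\rho(S_j(E))\,\frac{\langle\psi_j(E),T_\Lambda'(E)\psi_j(E)\rangle}{\|\psi_j(E)\|^2}.
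\end{equation}
It satisfies the deterministic bound $0\le w_j(E)\le\|\rho\|_\infty\|T_\Lambda'(E)\|\le C$ for $E\in U$.

\begin{lemma}\label{lem:average}
For every nonnegative Borel function $F(E,v)$,
\begin{equation}\label{eq:average}
\E\Big\{\sum_{E<0}\dim\ker K_\Lambda(E)\;F(E,v)\Big\}
=\sum_{j\in\tL}\int_{-\infty}^0\E\{w_j(E)F(E,v^{j,E})\}\,dE .
\end{equation}
\end{lemma}

\begin{proof}
Write $\dim\ker K_\Lambda(E)=\sum_jP(E)_{jj}$, where $P(E)$ is the orthogonal projection onto the kernel. Fix $j$ and all couplings except $v_j$. The matrix $K_\Lambda^j(E)$ is strictly decreasing in $E$, so it is singular only on a finite set $Z$, which does not depend on $v_j$.

For each $E\in Z$, at most one value of $v_j$ gives $P(E)_{jj}>0$. Indeed, kernel vectors $\phi,\hat\phi$ for two values $v_j,\hat v_j$ satisfy $(v_j-\hat v_j)\phi(j)\hat\phi(j)=0$. Thus $Z$ almost surely contributes nothing.

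For $E\notin Z$, the kernel is nontrivial exactly when $v_j=S_j(E)$, and it is then spanned by $\psi_j(E)$. The average over $v_j$ of the $j$-th term is therefore
\[
\int\rho(t)\sum_{E\notin Z:\,S_j(E)=t}\frac{F(E,v^{j,E})}{\|\psi_j(E)\|^2}\,dt
=\int_{-\infty}^0w_j(E)F(E,v^{j,E})\,dE .
\]
Here we substituted $t=S_j(E)$ on each component of $(-\infty,0)\setminus Z$, where $S_j'>0$. Now average over the other couplings and sum over $j$.
\end{proof}

The proof applies to any $C^1$ family of real symmetric matrices with positive derivative on an open interval. For the family $\lambda\mapsto T_\Lambda(E)+\lambda$, whose weights are at most $\|\rho\|_\infty$, it yields Wegner's bound
\begin{equation}\label{eq:wegner}
\Pp\{\|K_\Lambda(E)^{-1}\|\ge1/\eta\}\le2\|\rho\|_\infty|\Lambda|\,\eta,\qquad\eta>0 .
\end{equation}

The next lemma keeps the self-energy finite in the infinite-volume limit. It also lets us take limits in $\rho(S_j)$ although $\rho$ need not be continuous.

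\begin{lemma}\label{lem:density}
Let $\Lambda$ have side at least $2$, and let $j\in\tL$ and $E\in U$. For every Borel set $B\subset\R$,
\[
\Pp\{S_j(E)\in B\}\le C\int_B\frac{dt}{(1+|t|)^2}.
\]
\end{lemma}

\begin{proof}
Let $i\in\tL$ be a nearest neighbor of $j$. Comparison with the Dirichlet Green's function of the box formed by their two unit cells gives $T_\Lambda(E)_{ij}\ge c$. Rows $i$ and $j$ of \eqref{eq:psi} read
\[
T_\Lambda(E)_{ij}=\sum_{k\ne j}K_\Lambda(E)_{ik}\psi_j(k),\qquad
S_j=T_\Lambda(E)_{jj}+\sum_{k\ne j}T_\Lambda(E)_{jk}\psi_j(k).
\]
By \eqref{eq:decay} and the boundedness of $v_i$, they imply
$1+|S_j|\le C\sum_{k\ne j}e^{-2\mu|k-j|}|\psi_j(k)|$.
So, for a suitable $c>0$, almost surely one of the events
\[
\Omega_k=\{|\psi_j(k)|\ge c\,(1+|S_j|)\,e^{\mu|k-j|}\},\qquad k\ne j,
\]
occurs. Fix all couplings except $v_k$. By \eqref{eq:dv}, on the open set where $\psi_j(k)$ is defined and nonzero, the map $v_k\mapsto S_j$ is injective and has derivative $-\psi_j(k)^2$. Changing variables from $v_k$ to $S_j$ gives
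\[
\Pp(\Omega_k\cap\{S_j\in B\})\le\|\rho\|_\infty c^{-2}e^{-2\mu|k-j|}\int_B\frac{dt}{(1+|t|)^2}.
\]
It remains to sum over $k$.
\end{proof}

\subsection{Localization and the local limit}

We call $j$ a \emph{bulk site} of a cube $\Lambda$ of side $L$ if $\dist(j,\partial\Lambda)\ge\sqrt L$. The proportion of bulk sites tends to one as $L\to\infty$.

\begin{prop}\label{prop:limit}
Let $E_0\in U$. There are a real random variable $S_\infty$, almost surely different from $v_0$, and a bounded random variable $w_\infty$, with the following properties. Let $L\to\infty$ through cubes having $0$ as a bulk site, and let $E,E'\to E_0$ with $E\ne E'$, at arbitrary rates. Then:
\begin{enumerate}
\item[(i)] $S_0(E)\to S_\infty$ in probability;
\item[(ii)] $\Pp\{(S_0(E')-S_0(E))/(E'-E)>0\}\to1$;
\item[(iii)] $\E\{|w_0(E)-w_\infty|\}\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
1. \emph{A resolvent identity.} Let $Q_R=(-R-\frac12,R+\frac12)^d$ for an integer $R\geq1$, and put $u_R(E)=M_{Q_R}(E)^{-1}\delta_0$. Let $A$ be $M_\Lambda(E')$ or $K_\Lambda(E')$, where $\Lambda\supset Q_R$ and $E,E'\in U$ are arbitrary. Then
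\begin{equation}\label{eq:resolvent}
A^{-1}\delta_0-u_R(E)=A^{-1}Du_R(E),
\end{equation}
where $D_{mk}=M_{Q_R}(E)_{mk}-A_{mk}$ for $m\in\tL$ and $k\in\tilde Q_R$, the first term being zero if $m\notin Q_R$. The couplings cancel in $D$, and \eqref{eq:decay} gives
\[
|D_{mk}|\le C\big(|E-E'|+e^{-\mu(R-|k|)}\big)e^{-\mu|m-k|}.
\]
Indeed, for $m\in Q_R$ the entry is $[T(E')-T(E)]_{mk}$ up to at most two correctors, while $|m-k|\ge R-|k|$ for $m\notin Q_R$. It follows that
\[
\sum_{m,k}|D_{mk}|^{q/2}e^{-\gamma|k|/2}\le C\epsilon,\qquad\text{where }\epsilon=|E-E'|^{q/2}+e^{-cR}.
\]
We now use \eqref{eq:fm}, the Cauchy--Schwarz inequality, and $\|\phi\|^{q/2}\le\sum_l|\phi(l)|^{q/2}$. They give
\begin{equation}\label{eq:Du}
\E\{\|Du_R(E)\|^{q/2}\}\le C\epsilon
\end{equation}
for both choices of $A$, and for $A=M_\Lambda(E')$ they give
\begin{equation}\label{eq:ADu}
\E\{\|A^{-1}Du_R(E)\|^{q/2}\}\le C\sum_{l,m,k}e^{-\gamma|l-m|/2}|D_{mk}|^{q/2}e^{-\gamma|k|/2}\le C\epsilon .
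\end{equation}

\smallskip\noindent
2. \emph{Convergence of one column.} Take $\Lambda=Q_{R'}$ with $R'\ge R$ in \eqref{eq:resolvent} and \eqref{eq:ADu}. We see that $u_R(E)$ is Cauchy in probability in $\ell^2(\Z^d)$ as $R\to\infty$ and $E\to E_0$. Let $u$ be its limit.

For the cubes in the statement, take $A=K_\Lambda(E)$ and $R=\lfloor\sqrt L\rfloor-1$, so that $\epsilon=e^{-cR}$. By \eqref{eq:wegner}, $\|A^{-1}\|\le|\Lambda|^2$ with probability tending to one. By \eqref{eq:Du}, $|\Lambda|^2\|Du_R(E)\|\to0$ in probability. Hence \eqref{eq:resolvent} shows that
\[
\frac{\psi_0(E)}{v_0-S_0(E)}=K_\Lambda(E)^{-1}\delta_0\longrightarrow u\qquad\text{in $\ell^2(\Z^d)$, in probability.}
\]
The variables $S_0(E)$ are tight by Lemma \ref{lem:density}, so $u(0)\ne0$ almost surely. Therefore, in probability,
\[
\psi_0(E)\to\psi_\infty:=u/u(0),\qquad S_0(E)\to S_\infty:=v_0-1/u(0).
\]
This proves (i), with $S_\infty\neq v_0$.

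\smallskip\noindent
3. \emph{Proof of {\rm(ii)} and {\rm(iii)}.} By \eqref{eq:dE} and \eqref{eq:strong}, the difference quotient in (ii) converges in probability to $\langle\psi_\infty,T'(E_0)\psi_\infty\rangle$, which is strictly positive. This proves (ii).

The bound of Lemma \ref{lem:density} passes to $S_\infty$, first for open sets and then for Borel sets. So for every $\rho_1\in C_c(\R)$,
\[
\E\{|\rho(S_0(E))-\rho(S_\infty)|\}\le C\|\rho-\rho_1\|_{L^1}+\E\{|\rho_1(S_0(E))-\rho_1(S_\infty)|\}.
\]
The last term tends to zero and $\|\rho-\rho_1\|_{L^1}$ can be made arbitrarily small. Thus $\rho(S_0(E))\to\rho(S_\infty)$ in $L^1$. The quotient in \eqref{eq:w} is bounded and converges in probability. This gives (iii), with
$w_\infty=\rho(S_\infty)\langle\psi_\infty,T'(E_0)\psi_\infty\rangle/\|\psi_\infty\|^2$.
\end{proof}

\section{Local eigenvalue statistics: Adding one point}\label{sec:les}

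From now on, $\psi_j$, $S_j$, and $w_j$ refer to the cube $\Lambda_L$. By stationarity, Proposition \ref{prop:limit} applies uniformly at all of its bulk sites.

\subsection{The intensity}

Put $W_L(E)=|\Lambda_L|^{-1}\sum_{j\in\tL_L}w_j(E)$.

\begin{prop}\label{prop:intensity}
The measure $\nu$ has a continuous density $n$ on $U$. For each $E_0\in U$,
\begin{equation}\label{eq:lln}
\E\{|W_L(E)-n(E_0)|\}\to0\qquad\text{as }L\to\infty\text{ and }E\to E_0 .
\end{equation}
\end{prop}

\begin{proof}
Define $n(E_0)=\E\{w_\infty\}$, and let $\tau_j$ be the shift $(\tau_jv)_k=v_{k+j}$. The weights are bounded, so Proposition \ref{prop:limit}(iii) shows that $W_L(E)-|\Lambda_L|^{-1}\sum_jw_\infty\circ\tau_j$ tends to zero in $L^1$. The mean ergodic theorem for iid variables then gives \eqref{eq:lln}.

In particular, $\E\{W_L(E)\}\to n(E_0)$ as $L\to\infty$ and $E\to E_0$ jointly, and this holds for every $E_0\in U$. Letting $L\to\infty$ first shows that $n$ is continuous. For $0\le g\in C_c(U)$, Lemmas \ref{lem:count} and \ref{lem:average} and bounded convergence give
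\[
\frac1{|\Lambda_L|}\E\{\Tr g(H_\omega^{\Lambda_L})\}=\int g(E)\,\E\{W_L(E)\}\,dE\longrightarrow\int g(E)n(E)\,dE .
\]
By Lemma \ref{lem:dos}, the left side also tends to $\int g\,d\nu$.
\end{proof}

\subsection{The effect of tuning one coupling}

Fix $s_0<\dots<s_r$ and a step function $f=\sum_{i=1}^ra_i\one_{I_i}$, where $I_i=(s_{i-1},s_i]$ and $a_i\ge0$. Write $E(s)=E_0+s/|\Lambda_L|$, and take $L$ so large that $E(s_0),E(s_r)\in U$. Let $\xi^{L,j,s}_\omega$ be the process \eqref{eq:les} for the tuned couplings $v^{j,E(s)}$.

\begin{prop}\label{prop:add}
For each fixed $s\in[s_0,s_r]\setminus\{s_0,\dots,s_r\}$, uniformly over the bulk sites $j$ of $\Lambda_L$,
\[
\lim_{L\to\infty}\Pp\big\{\xi_\omega^{L,j,s}[f]=\xi_\omega^L[f]+f(s)\big\}=1 .
\]
\end{prop}

\begin{proof}
After a translation, $j=0$. Put $\sigma=S_0(E(s))$ and $\sigma_i=S_0(E(s_i))$. The tuning replaces $v_0$ by $\sigma$. It changes neither the $\sigma_i$ nor the matrices $K_{\Lambda_L}^0(E(s_i))$. By Lemma \ref{lem:count} and \eqref{eq:inertia}, almost surely
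\[
\xi_\omega^{L,0,s}(I_i)-\xi_\omega^L(I_i)
=\big[\one\{\sigma\le\sigma_i\}-\one\{\sigma\le\sigma_{i-1}\}\big]
-\big[\one\{v_0\le\sigma_i\}-\one\{v_0\le\sigma_{i-1}\}\big].
\]
By Proposition \ref{prop:limit}(i), all the $\sigma_i$ converge in probability to $S_\infty\ne v_0$. So the second bracket vanishes with probability tending to one. By Proposition \ref{prop:limit}(ii), with probability tending to one we have $\sigma\le\sigma_i$ exactly when $s\le s_i$, for every $i$. The first bracket is then $\one_{I_i}(s)$. Multiply by $a_i$ and sum over $i$.
\end{proof}

\section{Conclusion of the proof of Theorem \ref{thm:main}}\label{sec:conclusion}

The statement about $\nu$ is part of Proposition \ref{prop:intensity}. Let $f$ be a step function as above, and for $0\le t\le1$ set
\[
\Phi_L(t)=\E\big\{e^{-t\xi_\omega^L[f]}\big\},\qquad
\beta(t)=n(E_0)\int_\R\big(1-e^{-tf(s)}\big)\,ds .
\]
Apply Lemma \ref{lem:average} with $F(E,v)=f(|\Lambda_L|(E-E_0))\,e^{-t\xi_\omega^L[f]}$ and substitute $E=E(s)$. This gives the exact identity
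\[
-\Phi_L'(t)=\E\big\{\xi_\omega^L[f]\,e^{-t\xi_\omega^L[f]}\big\}
=\int_{s_0}^{s_r}f(s)\,\frac1{|\Lambda_L|}\sum_{j\in\tL_L}\E\big\{w_j(E(s))\,e^{-t\xi_\omega^{L,j,s}[f]}\big\}\,ds .
\]
The weights are bounded and the proportion of bulk sites tends to one. For almost every $s$, Propositions \ref{prop:add} and \ref{prop:intensity} therefore show that the average over $j$ equals
\[
e^{-tf(s)}\,\E\big\{W_L(E(s))\,e^{-t\xi_\omega^L[f]}\big\}+o(1)
=n(E_0)\,e^{-tf(s)}\,\Phi_L(t)+o(1).
\]
The errors are bounded and tend to zero uniformly in $t$. Dominated convergence in $s$ yields
\[
\Phi_L'(t)+\beta'(t)\Phi_L(t)\longrightarrow0\qquad\text{uniformly on }[0,1].
\]
Hence $(e^{\beta}\Phi_L)'\to0$ uniformly. Since $\Phi_L(0)=1$ and $\beta(0)=0$, we conclude that
\[
\lim_{L\to\infty}\E\big\{e^{-\xi_\omega^L[f]}\big\}=\exp\Big(-n(E_0)\int_\R\big(1-e^{-f(s)}\big)\,ds\Big).
\]
Both sides are monotone in $f$. Approximation from above and below by step functions extends the limit to all nonnegative $f\in C_c(\R)$. The right side is the Laplace functional of the Poisson process with intensity $n(E_0)\,ds$. Convergence of Laplace functionals on this class of functions is equivalent to weak convergence of point processes \cite[Section 11.1]{dvj}. This proves Theorem \ref{thm:main}. \qed

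\section{Appendix: The density of states as a limit over cubes}\label{sec:dos}

The following standard fact does not involve localization.

\begin{lemma}\label{lem:dos}
For $g\in C_c((-\infty,0))$, we have $|\Lambda_L|^{-1}\E\{\Tr g(H_\omega^{\Lambda_L})\}\to\int g\,d\nu$.
\end{lemma}

\begin{proof}
1. The diagonal entries of $K_\Lambda(E)$ are at least $v_j-e_d(E)$. By [H1], this exceeds a positive constant for all sufficiently negative $E$. The absolute off-diagonal row sums are at most $\sum_{k\ne0}G(0,k;E)$, which tends to zero as $E\to-\infty$. So there is an $E_*<0$ such that $K_\Lambda(E_*)\ge c$ for all $\omega$ and all $\Lambda$, including $\R^d$. We evaluate everything at $E_*$. Let $R_\Lambda$ be the resolvent \eqref{eq:krein}, extended by zero to $L^2(\R^d)$, and let $R$ be the resolvent of $H_\omega$. These self-adjoint operators are uniformly bounded.

\smallskip\noindent
2. Fix $\omega$ and let $\dist(0,\partial\Lambda)\to\infty$. Then $0\le G_\Lambda\le G$ and $G_\Lambda\to G$ pointwise. Also $G(\cdot,0)\in L^2(\R^d)$, since $d\le3$. By dominated convergence, $(-\Delta_\Lambda-E_*)^{-1}\chi_m$ and $\Gamma_\Lambda^*\chi_m$ converge in Hilbert--Schmidt norm for each $m$, and $\Gamma_\Lambda\to\Gamma$ strongly. Extend $K_\Lambda$ by the identity off $\tL$. It converges strongly to $K$ by \eqref{eq:decay}, and uniform positivity gives $K_\Lambda^{-1}\to K^{-1}$ strongly. Now \eqref{eq:krein} shows that $R_\Lambda\chi_m\to R\chi_m$ in Hilbert--Schmidt norm, with norms bounded uniformly in $\omega$, $\Lambda$, and $m$. In particular, $R_\Lambda\to R$ strongly.

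\smallskip\noindent
3. The function $\varphi(x)=x^{-2}g(E_*+1/x)$, with $\varphi(0)=0$, is bounded and continuous. Hence $\varphi(R_\Lambda)\to\varphi(R)$ strongly, and
\[
\Tr\chi_0g(H_\omega^\Lambda)\chi_0=\Tr\,(R_\Lambda\chi_0)^*\varphi(R_\Lambda)R_\Lambda\chi_0\longrightarrow\Tr\chi_0g(H_\omega)\chi_0
\]
boundedly. Take expectations, write $\Tr g(H_\omega^{\Lambda_L})=\sum_{m\in\tL_L}\Tr\chi_mg(H_\omega^{\Lambda_L})\chi_m$, and use stationarity at the bulk sites $m$.
\end{proof}

\section{Appendix: A criterion for the localization hypothesis}\label{sec:am}

For completeness, we recall how the argument of Aizenman and Molchanov \cite{am} gives [H2] on an explicit half-line. For $0<q<1$, let $C_q=(2\|\rho\|_\infty)^q/(1-q)$, so that $\int\rho(t)|t-S|^{-q}\,dt\le C_q$ for all $S\in\R$. Suppose that
\begin{equation}\label{eq:am}
C_q\sum_{k\ne0}G(0,k;E)^q\,e^{\gamma|k|}\le1 .
\end{equation}
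For given $q$ and $\gamma$, this holds for all sufficiently negative $E$. We claim that every principal submatrix $M_X$ of $M_\Lambda(E)$, for either choice of $M_\Lambda$, satisfies
$\E\{|[M_X^{-1}]_{jk}|^q\}\le C_qe^{-\gamma|j-k|}$.

Use \eqref{eq:psi} for $M_X$ to write $[M_X^{-1}]_{jk}=\psi_k(j)/(v_k-S_k)$. Averaging over $v_k$ bounds the $q$-th moment by $C_q\E\{|\psi_k(j)|^q\}$. This settles the case $j=k$. For $j\ne k$,
\[
|\psi_k(j)|\le\sum_{m\in X\setminus\{k\}}\big|[M_{X\setminus\{k\}}^{-1}]_{jm}\big|\,G(m,k;E).
\]
Induction on $\#X$ and \eqref{eq:am} give $\E\{|\psi_k(j)|^q\}\le e^{-\gamma|j-k|}$, which proves the claim.

\begin{thebibliography}{99}

\bibitem{am} M. Aizenman, S. Molchanov, Localization at large disorder and at extreme energies: an elementary derivation, \emph{Comm. Math. Phys.} \textbf{157}, 245--278 (1993).

\bibitem{aw} M. Aizenman, S. Warzel, \emph{Random Operators: Disorder Effects on Quantum Spectra and Dynamics}, Graduate Studies in Mathematics 168, AMS, 2015.

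\bibitem{aghh} S. Albeverio, F. Gesztesy, R. H{\o}egh-Krohn, H. Holden, \emph{Solvable Models in Quantum Mechanics}, 2nd ed., AMS Chelsea, 2005.

\bibitem{bfm} Ph. Blanchard, R. Figari, A. Mantile, Point interaction Hamiltonians in bounded domains, \emph{J. Math. Phys.} \textbf{48}, 082108 (2007).

\bibitem{chen} L. H. Y. Chen, Poisson approximation for dependent trials, \emph{Ann. Probab.} \textbf{3}, 534--545 (1975).

\bibitem{cgk} J.-M. Combes, F. Germinet, A. Klein, Generalized eigenvalue-counting estimates for the Anderson model, \emph{J. Stat. Phys.} \textbf{135}, 201--216 (2009).

\bibitem{dvj} D. J. Daley, D. Vere-Jones, \emph{An Introduction to the Theory of Point Processes}, Vol. II, 2nd ed., Springer, 2008.

\bibitem{de} A. Dietlein, A. Elgart, Level spacing and Poisson statistics for continuum random Schr\"odinger operators, \emph{J. Eur. Math. Soc.} \textbf{23}, 1257--1293 (2021).

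\bibitem{dkm} D. R. Dolai, M. Krishna, A. Mallick, Regularity of the density of states of random Schr\"odinger operators, \emph{Comm. Math. Phys.} \textbf{378}, 299--328 (2020).

\bibitem{fss} Y. V. Fyodorov, M. Shcherbina, T. Shcherbina, Eigenvector occupation statistics and extremes in the Rosenzweig--Porter model, arXiv:2611.12858.

\bibitem{gk} F. Germinet, F. Klopp, Spectral statistics for random Schr\"odinger operators in the localized regime, \emph{J. Eur. Math. Soc.} \textbf{16}, 1967--2031 (2014).

\bibitem{han} Y. Han, Poisson statistics for one-dimensional Anderson--Bernoulli Schr\"odinger operators, arXiv:2610.21268.

\bibitem{hkk1} P. D. Hislop, W. Kirsch, M. Krishna, Spectral and dynamical properties of random models with nonlocal and singular interactions, \emph{Math. Nachr.} \textbf{278}, 627--664 (2005).

\bibitem{hkk2} P. D. Hislop, W. Kirsch, M. Krishna, Eigenvalue statistics for Schr\"odinger operators with random point interactions on $\R^d$, $d=1,2,3$, \emph{J. Math. Phys.} \textbf{61}, no. 9 (2020). Numbering refers to arXiv:1905.07889.

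\bibitem{mecke} J. Mecke, Station\"are zuf\"allige Ma{\ss}e auf lokalkompakten Abelschen Gruppen, \emph{Z. Wahrsch. Verw. Gebiete} \textbf{9}, 36--58 (1967).

\bibitem{minami} N. Minami, Local fluctuation of the spectrum of a multidimensional Anderson tight binding model, \emph{Comm. Math. Phys.} \textbf{177}, 709--725 (1996).

\bibitem{molchanov} S. A. Molchanov, The local structure of the spectrum of the one-dimensional Schr\"odinger operator, \emph{Comm. Math. Phys.} \textbf{78}, 429--446 (1981).

\bibitem{sw} B. Simon, T. Wolff, Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians, \emph{Comm. Pure Appl. Math.} \textbf{39}, 75--90 (1986).

\bibitem{wegner} F. Wegner, Bounds on the density of states in disordered systems, \emph{Z. Phys. B} \textbf{44}, 9--15 (1981).

\end{thebibliography}

\end{document}
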